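\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\va}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\wn}[1]{[\![#1]\!]}

\begin{document}

\title{Uniform regularity for parabolic operators with large drift and non-self-similar scales}
\author{Claude}
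\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniform regularity estimates for the operator
$$\pa_t-\operatorname{div}\big(A(x/\va,t/\ka^2)\na\big)-(\va+\ka)^{-1}b(x/\va,t/\ka^2)\cdot\na,\qquad \va>0,\ \ka>0,$$
whose coefficients are bounded, measurable, periodic in law, and of finite range of dependence in time. The drift need not be small, centered or divergence free, and no mixing or ergodicity is assumed in space. We obtain the interior Lipschitz estimate down to the scale $\va+\ka$, and Gaussian bounds at all times for the fundamental solution and its gradient. The constants are random, and each of their moments is bounded in terms of the dimension and the ellipticity alone. Full-scale estimates and a Liouville theorem follow.
\end{abstract}

\section{Introduction}

This paper concerns the scalar parabolic operator in $\R^{d+1}$, $d\ge1$,
\begin{equation}\label{op}
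\pa_t+\mathfrak L_{\va,\ka}=\pa_t-\operatorname{div}\big(A(x/\va,t/\ka^2)\na\big)-\de^{-1}b(x/\va,t/\ka^2)\cdot\na,\qquad \de=\va+\ka,
\end{equation}
where $\va,\ka>0$ are unrelated. The matrix $A(y,s)$ and the vector $b(y,s)$ are real, jointly measurable random fields such that
\begin{equation}\label{cod1}
\mu|\xi|^2\le A\xi\cdot\xi\quad\text{for }\xi\in\R^d,\qquad |A|+|b|\le 1/\mu,
\end{equation}
with a constant $\mu>0$. They are periodic in law, that is,
\begin{equation}\label{cod2}
(A,b)(\cdot+z,\cdot+\tau)\ \text{has the same law as}\ (A,b)\quad\text{for all }(z,\tau)\in\Z^{d+1}.
\end{equation}
They also have finite range of dependence in time: for every $s_0\in\R$,
\begin{equation}\label{cod3}
(A,b)|_{\{s<s_0\}}\ \text{ and }\ (A,b)|_{\{s>s_0+1\}}\ \text{ are independent}.
\end{equation}
All deterministic periodic coefficients satisfy \eqref{cod2} and \eqref{cod3}. So does the field obtained by drawing an independent sample of a stationary field on $\R^d$ in each unit time interval. That stationary field is arbitrary. It may be quasi-periodic, have infinitely many scales, or have correlations that do not decay.

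For $b=0$, uniform Lipschitz estimates go back to Avellaneda and Lin \cite{AL} in the periodic elliptic case. Geng and Shen treated periodic parabolic systems, first for $\ka=\va$ \cite{GS15} and then for non-self-similar scales \cite{GS20}. Geng and Niu \cite{GN} proved the estimate down to $\va+\ka$ for locally periodic coefficients, and at all scales for H\"older continuous ones. Elliptic operators with arbitrary quasi-periodic frequencies were recently handled in \cite{NWXZ}. In the random setting the theory starts with \cite{AS}. Its parabolic version \cite{ABM} requires finite range of dependence in both space and time. Under ergodicity alone one has a finite minimal scale, but no moment bounds \cite{BCF}.

Much less is known when $b\ne0$. The drift in \eqref{op} is of order $1/\de$, so the constants in the estimates of Caccioppoli, Nash and Aronson degenerate above the scale $\de$. For periodic coefficients one can restore the divergence structure by means of the periodic invariant density. For random coefficients, the control of this density is itself part of the problem. Regularity results are available under structural conditions, for instance for divergence-free drifts \cite{F} and for balanced environments \cite{DG,GT}. For general drifts that decorrelate in time, the literature is mainly about limit theorems. Kleptsyna and Piatnitski \cite{KP} showed that, for coefficients periodic in space and mixing in time, the limit in a moving frame is a stochastic equation. Invariance principles \cite{RS,JR}, a local limit theorem in mean square \cite{DuG}, and bounds for the motion of several particles \cite{DP} are known when the spatial correlations decay.

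Our purpose is to show that the Lipschitz estimate and the Gaussian upper bounds hold for every operator satisfying \eqref{cod1}--\eqref{cod3}. We know of no earlier uniform Lipschitz estimate for a general random drift, even with finite range of dependence in all variables. The moment bounds appear to be new also for $b=0$.

We need some notation. Let $\Gamma(x,t;y,s)$ be the fundamental solution of \eqref{op}, and let $\|X\|_q=(\E|X|^q)^{1/q}$. The effective velocity
\begin{equation}\label{vel}
v=\lim_{T\to\infty}\frac1T\,\E\int_{\R^d}(y-x)\,\Gamma(x,t;y,t-T)\,dy
\end{equation}
exists, does not depend on $(x,t)$, and satisfies $|v|\le C/\de$ (Lemma \ref{global}). Our cylinders move with this velocity:
$$Q_r=Q_r(x_0,t_0)=\big\{(x,t):\ |x-x_0+v(t-t_0)|<r,\ \ t_0-r^2<t<t_0\big\}.$$

\begin{theorem}\label{thm1}
Suppose that \eqref{cod1}--\eqref{cod3} hold. Let $(x_0,t_0)\in\R^{d+1}$ and $\va+\ka\le r\le R/2$. There is a random variable $\mathcal X$ such that, almost surely, every bounded weak solution of $\pa_tu+\mathfrak L_{\va,\ka}u=F$ in $Q_R$, with $F\in L^\infty(Q_R)$, satisfies
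\begin{equation}\label{lip}
\Big(\fint_{Q_r}|\na u|^2\Big)^{1/2}\le\mathcal X\Big\{\frac1R\osc_{Q_R}u+R\|F\|_{L^\infty(Q_R)}\Big\}.
\end{equation}
For every $q<\infty$ we have $\|\mathcal X\|_q\le C$, where $C$ depends only on $d$, $\mu$ and $q$.

Suppose in addition that, for some constants $M_0$ and $\vartheta\in(0,1]$,
\begin{equation}\label{cod4}
|A(y,s)-A(y',s')|\le M_0\big(|y-y'|+|s-s'|^{1/2}\big)^\vartheta,
\end{equation}
and that either $\ka\le\va$ or $A$ is almost surely $1$-periodic in $y$. Then the same conclusion holds for all $0<r\le R/2$, with $C$ depending also on $(\vartheta,M_0)$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that \eqref{cod1}--\eqref{cod3} hold, and let $1\le q<\infty$. For all $x,y\in\R^d$ and $t>s$,
\begin{equation}\label{gauss}
\|\Gamma(x,t;y,s)\|_q\le\frac{C}{(t-s)^{d/2}}\exp\Big(-c\,\frac{|x-y+v(t-s)|^2}{t-s}\Big).
\end{equation}
If $t-s\ge4\de^2$, then also
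\begin{equation}\label{ggauss}
\Big\|\Big(\fint_{Q_\de(x,t)}|\na\Gamma(\cdot,\cdot\,;y,s)|^2\Big)^{1/2}\Big\|_q\le\frac{C}{(t-s)^{(d+1)/2}}\exp\Big(-c\,\frac{|x-y+v(t-s)|^2}{t-s}\Big).
\end{equation}
The constants $C,c>0$ depend only on $d$, $\mu$ and $q$.
\end{theorem}

The moment bounds are independent of $\va$, $\ka$, $r$, $R$ and of the law of the coefficients. In Theorem \ref{thm1}, $u$ and $F$ may depend on the coefficients in any way. If the law is invariant under all spatial translations, the theorems can be applied to $(A,b)(\ka y/\va,s)$ with both scales equal to $\ka$. They then hold down to the scale $2\ka$, and for drifts of order $1/\ka$, whatever the value of $\va$.

Neither \eqref{cod2} nor \eqref{cod3} can be dropped, and $\mathcal X$ cannot be replaced by a constant. Take $d=1$, $A=1$ and $\va=\ka=1$. For the drift $\operatorname{sgn}x$, which violates only \eqref{cod2}, the bounded steady solution with $u'=e^{-|x|}$ contradicts \eqref{lip}. Now extend this drift periodically from $(-R,R)$ and shift it by a uniform random amount. Only \eqref{cod3} is violated, and $\E\mathcal X^q\ge cR^{q-1}$ for $r=2$. Finally, if the drift takes independent symmetric values $\pm1$ on the unit cells, it equals $\operatorname{sgn}x$ throughout $Q_R$ with positive probability. In all three cases $v=0$ by symmetry. We note that, in contrast with \cite{GN}, we treat neither systems, nor boundaries, nor slow variables.

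The proofs cannot rest on a convergence rate, since there need not be a deterministic limit at all. We first reduce the problem to a product $\Pi_n$ of independent random Markov matrices on $\Z^d$. This uses the coin-tossing device familiar from random walks in random environments \cite{CZ}. The second moments of $\Pi_n$ are governed by a positive operator in frequency space, as in Kraichnan's model \cite{K}. The key point is Lemma \ref{stack}, which shows that the jump part of this operator is contracting in $L^1$ for \emph{every} spatial correlation structure.

From this we construct a modulus $\be_n$ with $\sum_k\be_{2^k}^2\le C$. When $\be_n$ is small, $\Pi_n$ acts on slowly varying functions like a heat kernel with a random center. We can therefore improve flatness, in the spirit of \cite{AL,AS}, at all but boundedly many scales. A non-monotone modulus of a similar shape appears in \cite{NWXZ}, where it is summable. Ours is only square summable, which is too weak for the usual iteration. It suffices here because the errors made at successive scales are martingale differences. A dual iteration gives the size estimate.

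Theorem \ref{thm1} also yields a Liouville property.

\begin{theorem}\label{thm3}
Suppose that \eqref{cod1}--\eqref{cod3} hold. Almost surely, every weak solution of $\pa_tu+\mathfrak L_{\va,\ka}u=0$ in $\R^d\times(-\infty,0)$ with $\osc_{Q_R(0,0)}u=o(R)$ as $R\to\infty$ is constant.
\end{theorem}

Section 2 contains the reduction to $\Pi_n$, the second moment estimates and the construction of $\be_n$. In Section 3 we approximate $\Pi_n$ at the good scales. The Lipschitz and size estimates for $\Pi_n$ are proved in Sections 4 and 5. They apply to general random walks whose environment is independent and identically distributed in time. Sections 6 and 7 return to the operator \eqref{op}.

We write $[x]\in\Z^d$ for the integer part of $x\in\R^d$. On $\Z^d$, $\na h(x)=(h(x+e_i)-h(x))_{i\le d}$. A kernel $K$ acts on functions by $Kh(x)=\sum_yK(x,y)h(y)$ and on measures by $\lm K(y)=\sum_x\lm(x)K(x,y)$, and similarly on $\R^d$. It is enough to consider large $q$, so we fix $q\ge d+4$.

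\section{Preliminaries}

\subsection{Reduction to independent kernels}

Choose $\ell_1\in\va\Z\cap[\de,2\de]$ and $\ell_2\in\ka^2\Z\cap[\de^2,2\de^2]$, and use them as units of length and time. In these \emph{normalized variables} the operator is $\pa_t-\operatorname{div}(A\na)-b\cdot\na$, where the new coefficients satisfy \eqref{cod1}--\eqref{cod3} with $\mu/4$ in place of $\mu$. We work in these variables unless we say otherwise.

Let $P_{t,s}$ be the operator with kernel $\Gamma(\cdot,t;\cdot,s)$. By Aronson \cite{Ar}, it is a Markov operator, $P_{t,s}P_{s,s'}=P_{t,s'}$, and
\begin{equation}\label{aron}
c(t-s)^{-d/2}e^{-C|x-y|^2/(t-s)}\le\Gamma(x,t;y,s)\le C(t-s)^{-d/2}e^{-c|x-y|^2/(t-s)}
\end{equation}
for $0<t-s\le T_0$, with constants depending on $d$, $\mu$ and $T_0$. We denote by $\mathsf G$ the convolution with a function $Ce^{-c|x|^2}$ that dominates $P_{t,s}$ whenever $1\le t-s\le16$.

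For $j\in\Z$ put $P_j=P_{1-j,-j}$. It depends only on the coefficients in $-j<t<1-j$. Let $\mathsf I$ be the kernel from $\R^d$ to $\Z^d$ that sends $x$ to $[x]$. Let $\mathsf S$ be the kernel from $\Z^d$ to $\R^d$ that sends $z$ to the uniform law on $z+[-1,2)^d$. By \eqref{aron} there is $p=p(d,\mu)\in(0,3^{-d}]$ such that
$$P_j=p\,\mathsf{IS}+(1-p)\widetilde P_j,$$
where $\widetilde P_j$ is a Markov kernel dominated by $2\mathsf G$.

Let $(\sigma_j)_{j\in\Z}$ be independent Bernoulli variables of mean $p$, independent of the coefficients. Set $P_j^\sigma=\mathsf{IS}$ if $\sigma_j=1$, and $P_j^\sigma=\widetilde P_j$ otherwise. Then
\begin{equation}\label{avg}
P_{0,-n}=P_1\cdots P_n=\E_\sigma\big[P_1^\sigma\cdots P_n^\sigma\big].
\end{equation}
Let $s_0<s_1<\cdots$ be the integers $j\ge1$ with $\sigma_j=1$, and put
$$\tau_i=s_i-s_{i-1},\qquad U=\widetilde P_1\cdots\widetilde P_{s_0-1}\mathsf I,\qquad K_i=\mathsf S\widetilde P_{s_{i-1}+1}\cdots\widetilde P_{s_i-1}\mathsf I.$$
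The $K_i$ are Markov matrices on $\Z^d$. With $\Pi_m=K_1\cdots K_m$ we have
\begin{equation}\label{fact}
P_1^\sigma\cdots P_{s_m}^\sigma=U\,\Pi_m\,\mathsf S.
\end{equation}

\begin{lemma}\label{regen}
The pairs $(U,s_0),(K_1,\tau_1),(K_2,\tau_2),\dots$ are independent, and the $(K_i,\tau_i)$ have the same law. The matrix $K=K_1$ has the following properties.
\begin{itemize}
\item[\rm(K1)] The law of $K(\cdot+z,\cdot+z)$ does not depend on $z\in\Z^d$.
\item[\rm(K2)] With probability at least $p$, $K(0,y)\ge p$ for all $|y|\le1$.
\item[\rm(K3)] For each $k\ge1$, all moments of $\Theta_k(K)=\sup_x\sum_y|y-x|^kK(x,y)$ are finite, with bounds depending only on $d$, $\mu$, $k$ and the order of the moment.
\end{itemize}
Property {\rm(K1)} also holds conditionally on $\tau_1$.
\end{lemma}

\begin{proof}
Given $\sigma$, the kernels $U,K_1,K_2,\dots$ depend on time intervals separated by gaps of length one. They are independent by \eqref{cod3}. By \eqref{cod2}, the conditional law of $K_i$ depends only on $\tau_i$ and is translation invariant. Since $s_0,\tau_1,\tau_2,\dots$ are independent geometric variables, the first assertions and (K1) follow. If $\tau_1=1$, then $K(0,\cdot)$ is uniform on $\{-1,0,1\}^d$, which gives (K2). Finally, $\Theta_k(K)\le C_k\tau_1^k$ by \eqref{aron}.
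\end{proof}

Until the end of Section 5 we use only that the $K_i$ are independent, have the same law, and satisfy (K1)--(K3). Constants depend only on $d$, $q$, $p$ and the bounds in (K3).

The matrix $\bar K=\E K$ is a convolution. Let $\bar y=\sum_yy\bar K(0,y)$. Since $\E\Pi_n=\bar K^n$,
\begin{equation}\label{mom}
\E\sum_y|y-x-n\bar y|^k\,\Pi_n(x,y)\le C_kn^{k/2}.
\end{equation}
For $y_0\in\R^d$ and a signed measure $\lm$ on $\Z^d$, define
$$w_n(y)=\big(1+|y|/\sqrt n\big)^{d+1},\qquad |\lm|_{n,y_0}=\sum_yw_n(y-y_0)|\lm(y)|.$$
We have $w_n(y+y')\le w_n(y)w_n(y')$. Hence \eqref{mom} and the inequalities of Jensen and Minkowski give, for deterministic $\lm$,
\begin{equation}\label{basic}
\big\|\,|\lm\Pi_j|_{n,y_0+j\bar y}\big\|_q\le C(1+j/n)^{(d+1)/2}|\lm|_{n,y_0}.
\end{equation}
We shall also use the following consequence of Taylor's formula. If $\E[\Delta\,|\,M]=0$, then
\begin{equation}\label{taylor}
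\E|M+\Delta|^q\le\E|M|^q+C\,\E\big(|M|^{q-2}|\Delta|^2+|\Delta|^q\big).
\end{equation}

\subsection{Second moments}

Let $\T^d=[-\pi,\pi)^d$, with normalized Haar measure. A random function $f$ on $\Z^d$, with values in a Hilbert space, has \emph{spectral measure} $S_f$ if
$$\E\langle f(x),f(x')\rangle=\int_{\T^d}e^{i\xi\cdot(x-x')}S_f(d\xi).$$
Put
$$\Phi_n(x,\xi)=\sum_y\Pi_n(x,y)e^{i\xi\cdot(y-x)},\qquad \bar\Phi=\E\Phi_1,\qquad \al(\xi)=1-|\bar\Phi(\xi)|^2.$$
Since $1-|\Phi_1(0,\xi)|^2=\sum_{y,y'}K(0,y)K(0,y')(1-\cos\xi\cdot(y-y'))$, (K2) and (K3) give
\begin{equation}\label{alpha}
c|\xi|^2\le1-\E|\Phi_1(0,\xi)|^2\le\al(\xi)\le C|\xi|^2\qquad\text{on }\T^d.
\end{equation}
Let $f_\xi=\al(\xi)^{-1/2}(\Phi_1(\cdot,\xi)-\bar\Phi(\xi))$ for $\xi\ne0$, and $f_0=0$. Define
$$\cJ\varphi(\xi)=\int\varphi(\xi+\zeta)\,S_{f_\xi}(d\zeta),\qquad \cT\varphi=(1-\al)\varphi+\al\,\cJ\varphi.$$
By \eqref{alpha}, $\cJ1\le\theta$ for a constant $\theta<1$. If $f$ has a spectral measure and is independent of $K$, then $Kf$ has one too, and
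\begin{equation}\label{evol}
\int\varphi\,dS_{Kf}=\int\cT\varphi\,dS_f.
\end{equation}
Indeed, for $\varphi(\xi)=e^{i\xi\cdot(x-x')}$ the right side equals $\int\varphi\,\E[\Phi_1(x,\xi)\overline{\Phi_1(x',\xi)}]\,S_f(d\xi)$, which is $\E\langle Kf(x),Kf(x')\rangle$.

Let $g_m=\al(1-\al)^m$, so that $\sum_mg_m\le1$. Expanding the power, we find
\begin{equation}\label{expand}
\cT^n\varphi=\sum_{j=0}^n\ \sum_{n_0+\cdots+n_j=n-j}g_{n_0}\cJ\,g_{n_1}\cJ\cdots g_{n_{j-1}}\cJ\big((1-\al)^{n_j}\varphi\big).
\end{equation}
Summing freely over $n_0,\dots,n_{j-1}$ gives, for $\varphi\ge0$,
\begin{equation}\label{sums}
\cT^n\varphi\le\sum_{j\ge0}\cJ^j\varphi,\qquad \sum_{m<n}\cT^m\varphi\le\sum_{j\ge0}\cJ^j\big(\varphi\min\{n,1/\al\}\big).
\end{equation}

The powers of $\cJ$ decay in $L^\infty$. The next lemma says that they also decay in $L^1$. Its proof draws the jumps in advance and stores them in stacks, a representation borrowed from Wilson's algorithm \cite{W}.

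\begin{lemma}\label{stack}
There are constants $C$ and $\theta_1\in[\theta,1)$ such that $\int\cJ^j\varphi\le C\theta_1^j\int\varphi$ for all $j\ge0$ and all Borel functions $\varphi\ge0$ on $\T^d$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We dominate $\cJ$ by using finitely many jump laws. Write $\Phi_1=1+\xi\cdot\Psi$, where
$$\Psi(x,\xi)=i\int_0^1\sum_y(y-x)e^{is\xi\cdot(y-x)}K(x,y)\,ds.$$
By (K3), $\Psi'(x)=\Psi(x,\cdot)-\E\Psi(x,\cdot)$ is a stationary function with values in $\mathcal H=H^d((-\pi,\pi)^d;\mathbb C^d)$, and $S_{\Psi'}$ has mass at most $C$. For $\xi\neq0$ we have $f_\xi=l_\xi(\Psi')$, where $l_\xi(G)=\al(\xi)^{-1/2}\xi\cdot G(\xi)$.

The space $\mathcal H$ embeds in a H\"older space, and $\al^{-1/2}|\xi|\le C$. So the $l_\xi$ lie in a fixed compact subset of $\mathcal H^*$. Given $\eta\in(0,1)$, we can therefore choose $\xi_1,\dots,\xi_I$, with $I\le C_\eta$, such that each $l_\xi$ is within $\eta$ of some $l_{\xi_i}$.

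For jointly stationary $f,g$ one has $S_{f+g}\le(1+\eta)S_f+(1+\eta^{-1})S_g$, since the difference is the spectral measure of $\eta^{1/2}f-\eta^{-1/2}g$. Also $S_{l(\Psi')}\le\|l\|^2S_{\Psi'}$. Hence
$$S_{f_\xi}\le(1+\eta)S_{f_{\xi_i}}+2\eta S_{\Psi'}.$$
Fix $\eta$ so small that the right side has mass at most $\theta'=(1+\theta)/2$. We obtain probability measures $\nu^0,\dots,\nu^I$ and Borel functions $a_i\ge0$ such that
$$S_{f_\xi}\le\sum_{i=0}^Ia_i(\xi)\nu^i,\qquad \sum_{i=0}^Ia_i(\xi)\le\theta'\qquad\text{for all }\xi\in\T^d.$$

\textbf{Step 2.} Let $\zeta_{i,l}$, for $0\le i\le I$ and $l\ge1$, be independent, with $\zeta_{i,l}$ of law $\nu^i$. For a multi-index $\mathbf n=(n^0,\dots,n^I)$ set $Z_{\mathbf n}=\sum_i\sum_{l\le n^i}\zeta_{i,l}$. For a word $(i_1,\dots,i_j)$, let $\mathbf n_r$ count the occurrences of each letter among $i_1,\dots,i_r$. The increments $Z_{\mathbf n_r}-Z_{\mathbf n_{r-1}}$ are distinct entries of the array, so they are independent with laws $\nu^{i_r}$. Therefore
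$$\cJ^j\varphi(\xi)\le\E\sum_{i_1,\dots,i_j}\varphi(\xi+Z_{\mathbf n_j})\prod_{r=1}^ja_{i_r}(\xi+Z_{\mathbf n_{r-1}})\le(\theta')^j\,\E\sum_{|\mathbf n|=j}\varphi(\xi+Z_{\mathbf n}).$$
In the last step we bounded $\varphi(\xi+Z_{\mathbf n_j})$ by the sum over all $|\mathbf n|=j$, and then summed over $i_j,\dots,i_1$ in turn. The vectors $Z_{\mathbf n}$ do not depend on $\xi$. Integration in $\xi$ gives $\int\cJ^j\varphi\le(\theta')^j(j+1)^I\int\varphi$, and any $\theta_1\in(\theta',1)$ will do.
\end{proof}

Define the density $\rho_n(y)=\sum_x\Pi_n(x,y)$. It is stationary and has mean one.

\begin{lemma}\label{nash}
For $n\ge1$ and $z\in\Z^d$,
\begin{equation}\label{holder}
\E\rho_n(0)^2\le C,\qquad \E\,|\Pi_n(z,\cdot)-\Pi_n(0,\cdot)|_{\ell^1}\le C\big(|z|/\sqrt n\big)^{4/(d+4)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lm$ be deterministic and finitely supported, and let $\hat\lm(\xi)=\sum_x\lm(x)e^{i\xi\cdot x}$. The function $x\mapsto e^{i\xi\cdot x}$ has the unit mass at $\xi$ as its spectral measure. So Parseval's identity and \eqref{evol} give
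\begin{equation}\label{parseval}
\E|\lm\Pi_n|_{\ell^2}^2=\int\cT^n\big(|\hat\lm|^2\big).
\end{equation}
By \eqref{sums} and Lemma \ref{stack}, this is at most $C|\lm|^2_{\ell^2}$. Take for $\lm$ the indicator of $[-2N,2N]^d$. Stationarity gives $\E(\sum_{|x|\le N}\Pi_n(x,0))^2\le C$, and we let $N\to\infty$.

Next take $\varphi=\al$ in \eqref{expand}, so that the last factor is $g_{n_j}$. In each term some index satisfies $n_i+1\ge(n+1)/(j+1)$. Bound that factor by $g_m$, where $m$ is the least integer with $m+1\geq(n+1)/(j+1)$, and sum freely over the other indices. The result is at most $\cJ^i(g_m\cJ^{j-i}1)$. Since $\int g_m\le C(m+1)^{-d/2-1}$ by \eqref{alpha}, Lemma \ref{stack} gives
$$\int\cT^n\al\le C\sum_j(j+1)\theta_1^j\Big(\frac{j+1}{n+1}\Big)^{d/2+1}\le Cn^{-d/2-1}.$$
As $|e^{i\xi\cdot z}-1|^2\le C|z|^2\al$, \eqref{parseval} yields $\E|\Pi_n(z,\cdot)-\Pi_n(0,\cdot)|^2_{\ell^2}\le C|z|^2n^{-d/2-1}$.

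We may assume $0<|z|\le\sqrt n$. Use the Cauchy--Schwarz inequality in the ball of radius $\Lambda\sqrt n$ about $n\bar y$, and \eqref{mom} outside it. The expected $\ell^1$ norm is then at most $C\Lambda^{d/2}|z|n^{-1/2}+C\Lambda^{-2}$. It remains to optimize over $\Lambda\ge1$.
\end{proof}

\subsection{Correctors and a square summable modulus}

Define the approximate corrector
$$\chi_n(x)=\sum_y(y-x-n\bar y)\Pi_n(x,y).$$
It is stationary and has mean zero. If $\psi_j(x)=\sum_y(y-x-\bar y)K_j(x,y)$, then
\begin{equation}\label{chisum}
\chi_n=\sum_{j<n}\Pi_j\psi_{j+1},
\end{equation}
and the terms are martingale differences.

\begin{lemma}\label{modulus}
There are numbers $\be_n\ge n^{-1/2}$ with
\begin{equation}\label{beta}
\sum_{k\ge0}\be_{2^k}^2\le C,\qquad \be_m^2\le(n/m)\be_n^2\quad\text{for }m\le n,
\end{equation}
such that, for $a\in\{2,q\}$, $z\in\Z^d$ and deterministic $h\in\ell^1$,
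\begin{align}
\E|\chi_n(z)-\chi_n(0)|^a&\le C\be_n^2\,n^{a/2}\big(1+|z|^2/n\big),\label{chiest}\\
\E\Big|\sum_y(\rho_n(y)-1)h(y)\Big|^2&\le C\be_n^2\big(|h|_{\ell^1}+\sqrt n\,|\na h|_{\ell^1}\big)^2.\label{rhoest}
\end{align}
\end{lemma}

\begin{proof}
We shall construct two measures $\nu_1,\nu_2$ of mass at most $C$, and set
$$\be_n^2=\frac1n+\int\min\Big\{n|\xi|^2,\frac1{n|\xi|^2}\Big\}\,d(\nu_1+\nu_2).$$
Then \eqref{beta} is immediate.

Define $\nu_1$ by $\int\varphi\,d\nu_1=\sum_j\int\cJ^j\varphi\,dS_{\psi_1}$. Its mass is at most $C/(1-\theta)$. By \eqref{chisum}, \eqref{evol} and \eqref{sums},
$$\E|\chi_n(z)-\chi_n(0)|^2\le\int|e^{i\xi\cdot z}-1|^2\min\{n,1/\al\}\,d\nu_1.$$
Since $|e^{i\xi\cdot z}-1|^2\le4(1+|z|^2/n)\min\{1,n|\xi|^2\}$, this proves \eqref{chiest} for $a=2$.

Given $K_1,\dots,K_j$, the $j$-th martingale difference of $\chi_n(z)-\chi_n(0)$ has $q$-th moment at most $C$. In particular, the sum of the conditional variances is at most $Cn$ almost surely. Rosenthal's inequality \cite[Theorem 2.12]{HH} bounds the $q$-th moment of a martingale by a multiple of the $(q/2)$-th moment of this sum, plus the sum of the $q$-th moments of the differences. Thus
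$$\E|\chi_n(z)-\chi_n(0)|^q\le Cn^{q/2-1}\E|\chi_n(z)-\chi_n(0)|^2+Cn.$$
This proves \eqref{chiest} for $a=q$, because $n\le\be_n^2n^{q/2}$.

For \eqref{rhoest}, let $\omega_j=\rho_j(K_{j+1}-\bar K)$. These are martingale differences, and $\rho_n-1=\sum_{j<n}\omega_j\bar K^{n-1-j}$. Hence
$$S_{\rho_n-1}=\sum_{j<n}(1-\al)^{n-1-j}S_{\omega_j}.$$
The conditional expectation of $\omega_{j+1}$ given $K_2,K_3,\dots$ has the law of $\omega_j$, and the remainder is orthogonal to it at every pair of points. So $S_{\omega_j}$ increases to a measure $S$. By \eqref{holder}, $S_{\rho_n-1}$ has mass at most $C$. Letting $n\to\infty$, we get $\int\al^{-1}dS_{\omega_j}\le C$ for every $j$. Thus $\nu_2=\al^{-1}S$ has mass at most $C$, and
$$S_{\rho_n-1}\le\min\{n\al,1\}\,\nu_2.$$
Now \eqref{rhoest} follows from $|\hat h(\xi)|\le C\min\{|h|_{\ell^1},|\na h|_{\ell^1}/|\xi|\}$.
\end{proof}

\section{Approximation of $\Pi_n$}

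We first show that, when $\be_n$ is small, $\Pi_n(z,\cdot)$ is weakly close to a Gaussian law. Its center is displaced by a random vector that does not depend on $z$.

\begin{lemma}\label{clt}
Let $n=Nm$ with integers $N,m\ge1$. There are a random vector $W$, determined by $K_1,\dots,K_n$, and a deterministic matrix $V$, such that $\|W-n\bar y\|_k\le C_k\sqrt n$ for all $k$, $cn\le V\le Cn$, and
$$\E\big|\Phi_n(z,\xi)-e^{i\xi\cdot W-V\xi\cdot\xi/2}\big|\le C\big(1+\sqrt n|\xi|\big)^4\big(N^{-1/2}+N\be_n\big)$$
for all $\xi\in\R^d$ and all $z\in\Z^d$ with $|z|\le\sqrt n$.
\end{lemma}

\begin{proof}
Write $\Pi_n=\Pi^{(1)}\cdots\Pi^{(N)}$ with independent copies of $\Pi_m$. Let $\chi^{(j)}$ be the corrector of $\Pi^{(j)}$, and let $V^{(j)}(x)$ be the covariance matrix of $\Pi^{(j)}(x,\cdot)$. Set
$$y_j=[jm\bar y],\qquad W=n\bar y+\sum_{j=1}^N\chi^{(j)}(y_{j-1}),\qquad \bar V=\E V^{(1)}(0),\qquad V=N\bar V.$$
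The bound for $W$ and the upper bound for $V$ follow from \eqref{mom} and independence. If $\Sigma$ is the covariance of $\bar K(0,\cdot)$, then $\bar V=m\Sigma-\E\chi_m\otimes\chi_m$. By \eqref{chisum} and Jensen's inequality, $\E\chi_m\otimes\chi_m\le m\,\E\psi_1\otimes\psi_1$. So $\bar V$ is at least $m$ times the expected covariance of $K(0,\cdot)$, which is bounded below by (K2).

Let $X_0=z,X_1,\dots,X_N$ be the Markov chain with kernels $\Pi^{(j)}$, and let $E^K$ denote the expectation with the kernels fixed. Put
$$D_j=X_j-X_{j-1}-m\bar y-\chi^{(j)}(X_{j-1}),\qquad M_j=D_1+\cdots+D_j.$$
Then
$$X_N-z-W-M_N=\sum_{j=1}^N\big(\chi^{(j)}(X_{j-1})-\chi^{(j)}(y_{j-1})\big).$$
Under the joint law of the kernels and the chain, $\chi^{(j)}$ is independent of $X_0,\dots,X_{j-1}$ and of the earlier kernels. So the terms are orthogonal. By \eqref{chiest}, \eqref{mom} and \eqref{beta}, the sum has second moment at most $CN\be_m^2n\le CN^2\be_n^2n$. Hence
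$$\E\big|\Phi_n(z,\xi)-e^{i\xi\cdot W}E^Ke^{i\xi\cdot M_N}\big|\le CN\be_n\sqrt n|\xi|.$$

With $s=\bar V\xi\cdot\xi/2$ we have
$$E^Ke^{i\xi\cdot M_N}-e^{-Ns}=\sum_{j=1}^Ne^{-(N-j)s}E^K\big[e^{i\xi\cdot M_{j-1}}(e^{i\xi\cdot D_j}-e^{-s})\big].$$
Given the kernels and the past of the chain, $D_j$ has mean zero and covariance $V^{(j)}(X_{j-1})$. By Taylor's formula, the $j$-th expectation equals
$$\tfrac12E^K\big[e^{i\xi\cdot M_{j-1}}\big(\bar V-V^{(j)}(X_{j-1})\big)\xi\cdot\xi\big],$$
up to an error of $L^1$ norm at most $C(m^{3/2}|\xi|^3+m^2|\xi|^4)$. These main terms are martingale differences for the filtration generated by the $\Pi^{(j)}$, and have $L^2$ norm at most $Cm|\xi|^2$. The whole sum therefore has $L^1$ norm at most
$$C\big(N^{1/2}m|\xi|^2+Nm^{3/2}|\xi|^3+Nm^2|\xi|^4\big)\le CN^{-1/2}(1+\sqrt n|\xi|)^4.\qedhere$$
\end{proof}

In the next theorem we abbreviate $\wn{\lm}=\|\,|\lm|_{n,n\bar y}\|_q$.

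\begin{theorem}\label{approx}
For each $\gamma\in(0,1)$ there is $\be_*>0$, depending on $\gamma$ and the usual constants, with the following property. If $n$ is a power of $2$ and $\be_n\le\be_*$, there are a random measure $H_0$ and a random $\R^d$-valued measure $H_1$ such that $\wn{H_1}\le Cn^{-1/2}$ and
\begin{equation}\label{affine}
\wn{\Pi_n(z,\cdot)-H_0-z\cdot H_1}\le C\Big\{\gamma+\frac{|z|^2}n+\Big(\frac{|z|}{\sqrt n}\Big)^{d+1}\Big\}\qquad\text{for all }z\in\Z^d.
\end{equation}
The constant $C$ does not depend on $\gamma$.
\end{theorem}

\begin{proof}
Let $\eta\in(0,1)$ and let $N$ be a power of $2$, both to be chosen. Since $n\ge\be_*^{-2}$, we may assume that $n\ge2N$ and $\eta^2n\ge1$. Write $\Pi_n=\Pi\Pi'$ with independent copies of $\Pi_{n/2}$, and let $W,V$ be given by Lemma \ref{clt} for $\Pi$. Note that $\be_{n/2}\le2\be_n$.

For $z\in\R^d$, let $G_z$ be the law of the integer part of a Gaussian vector with mean $z+W$ and covariance $V$. Let $g$ be the law of the lazy simple random walk after $\lceil\eta^2n\rceil$ steps, so that $0\le\hat g\le e^{-c\eta^2n|\xi|^2}$ on $\T^d$. Put
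$$H(z)=(G_z*g)\Pi',\qquad H_0=H(0),\qquad H_1=\na_zH(0).$$
Differentiating the Gaussian density and using \eqref{basic}, we get
\begin{equation}\label{smooth}
\wn{\na_z^jH(z)}\le Cn^{-j/2}\qquad\text{for }|z|\le\sqrt n,\ \ j=0,1,2,
\end{equation}
with $C$ independent of $\eta$ and $N$. For $|z|>\sqrt n$, \eqref{affine} follows from \eqref{basic} and \eqref{smooth}. For $|z|\le\sqrt n$, by Taylor's formula, it suffices to prove that $D=\Pi_n(z,\cdot)-H(z)$ satisfies $\wn D\le\gamma$.

Write
$$D=\big(\Pi(z,\cdot)-\Pi(z,\cdot)*g\big)\Pi'+f\Pi',\qquad f=(\Pi(z,\cdot)-G_z)*g.$$
By \eqref{holder} for $\Pi'$ and stationarity, the first term has expected $\ell^1$ norm at most $C\eta^{4/(d+4)}$. Taking the integer part changes a characteristic function by at most $C|\xi|\le C\be_n\sqrt n|\xi|$. Fourier inversion and Lemma \ref{clt} therefore give
$$\E|f|_{\ell^\infty}\le C_\eta n^{-d/2}\big(N^{-1/2}+N\be_n\big).$$
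Outside the ball of radius $\Lambda\sqrt n$ about $n\bar y/2$, the expected mass of $|f|$ is at most $C\Lambda^{-2}$. Thus, for $\Lambda\ge1$,
$$\E|D|_{\ell^1}\le C\eta^{4/(d+4)}+C\Lambda^{-2}+C_\eta\Lambda^d\big(N^{-1/2}+N\be_*\big).$$
This is as small as we wish if we choose $\eta$, $\Lambda$, $N$ and $\be_*$ in that order.

Finally, $|D|_{\ell^1}\le2$, and $\sum_yw_n(y-n\bar y)^2|D(y)|$ is bounded in $L^q$ by \eqref{mom} and the bound on $W$. The Cauchy--Schwarz inequality gives $\wn D\le C(\E|D|_{\ell^1})^{1/(2q)}$, which completes the proof.
\end{proof}

\section{Lipschitz estimates for $\Pi_n$}

For a signed measure $\lm$ let $M(\lm)=\sum_yy\lm(y)$. The following is the dual form of an improvement of flatness.

\begin{lemma}\label{step}
There is a constant $C_0$ such that for every $L\ge2$ one can find $\be_*>0$ with the following property. Let $n=Lm$ be a power of $2$, with $m\ge1$ and $\be_n\le\be_*$. Then, for every deterministic $\lm$ of total mass zero and every $y_0\in\R^d$,
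$$\big\|\,|\lm\Pi_n|_{n,y_0+n\bar y}\big\|_q\le C_0n^{-1/2}|M(\lm)|+C_0L^{-1}|\lm|_{m,y_0}.$$
\end{lemma}

\begin{proof}
Replacing $y_0$ by $[y_0]$ changes the weights by a bounded factor. As $\lm$ has mass zero, translations do not change $M(\lm)$. By (K1) we may therefore assume $y_0=0$. Apply Theorem \ref{approx} with $\gamma=1/L$. The right side of \eqref{affine} is at most $CL^{-1}w_m(z)$, and
$$\lm\Pi_n=M(\lm)\cdot H_1+\sum_z\lm(z)\big(\Pi_n(z,\cdot)-H_0-z\cdot H_1\big).$$
The claim follows from Minkowski's inequality.
\end{proof}

\begin{theorem}\label{dlip}
For all $n\ge1$ and $x\in\Z^d$,
\begin{equation}\label{dlipre}
\Big\|\sum_yw_n(y-x-n\bar y)\,|\na_x\Pi_n(x,y)|\Big\|_q\le Cn^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
We may take $x=0$. Fix a coordinate vector $e$ and a power of two $L\ge\max\{2,4C_0^2\}$. Let $t_0=0$ and $t_k=L+\cdots+L^k$, and put
$$\lm_k=\Pi_{t_k}(e,\cdot)-\Pi_{t_k}(0,\cdot),\qquad M_k=M(\lm_k),\qquad Y_k=L^{k/2}|\lm_k|_{L^k,t_k\bar y}.$$
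Then $\lm_{k+1}=\lm_k\Pi'$, where $\Pi'$ is a copy of $\Pi_{L^{k+1}}$ independent of $K_1,\dots,K_{t_k}$. If $\chi'$ is its corrector,
$$M_{k+1}-M_k=\sum_y\lm_k(y)\big(\chi'(y)-\chi'([t_k\bar y])\big).$$
So $(M_k)$ is a martingale, and $\|M_k\|_q$ is nondecreasing, with $\|M_0\|_q=1$. By \eqref{chiest} and Minkowski's inequality,
\begin{equation}\label{incr}
\E\big[\,|M_{k+1}-M_k|^a\,\big|\,K_1,\dots,K_{t_k}\big]\le C\be_{L^{k+1}}^2Y_k^a,\qquad a\in\{2,q\}.
\end{equation}

If $\be_{L^{k+1}}\le\be_*$, Lemma \ref{step}, applied conditionally, gives
$$\|Y_{k+1}\|_q\le\tfrac12\|Y_k\|_q+C_0\|M_k\|_q.$$
By \eqref{beta} there are at most $C\be_*^{-2}$ other values of $k$. For those, \eqref{basic} gives $\|Y_{k+1}\|_q\le C\|Y_k\|_q$. Iterating from $Y_0\le C$, we find
\begin{equation}\label{YM}
\|Y_k\|_q\le C\|M_k\|_q\qquad\text{for all }k.
\end{equation}
Now \eqref{taylor}, \eqref{incr}, \eqref{YM} and H\"older's inequality yield
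$$\|M_{k+1}\|_q^q\le\big(1+C\be_{L^{k+1}}^2\big)\|M_k\|_q^q.$$
By \eqref{beta}, $\|M_k\|_q\le C$, and hence $\|Y_k\|_q\le C$. For $t_k\le n<t_{k+1}$ we have $L^k\le n\le2L^{k+1}$, so \eqref{dlipre} follows from this bound and \eqref{basic}.
\end{proof}

\section{Size estimates for $\Pi_n$}

In this section the total mass plays the part that the first moment played in Section 4. We need an $L^q$ version of \eqref{rhoest} that keeps the factor $\be_n^2$. We first prove it for one test function. Let $\varpi$ be the probability vector on $\Z^d$ proportional to $1/w_n$, so that $\varpi$ is comparable to $n^{-d/2}/w_n$.

\begin{lemma}\label{mass}
We have $\E|\sum_y(\rho_n(y)-1)\varpi(y)|^q\le C\be_n^2$.
\end{lemma}

\begin{proof}
For $0\le j\le n$ let $\varpi_j=\bar K^{n-j}\varpi$ and $Z_j=\sum_y\rho_j(y)\varpi_j(y)$. This is a positive martingale with $Z_0=1$, and we must estimate $Z_n-1$.

The inequality $\varpi_j(y)\le w_n(y-x)\varpi_j(x)$ holds for $\varpi$ and is preserved by convolution. It implies that $\varpi_{j+1}\le C\varpi_j$ and
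$$|\varpi_j(y)-\varpi_j(x)|\le Cn^{-1/2}|y-x|^{d+1}\varpi_j(x).$$
Consequently $\Delta_j=Z_{j+1}-Z_j=\sum_x\rho_j(x)(K_{j+1}-\bar K)\varpi_{j+1}(x)$ satisfies
$$|\Delta_j|\le Cn^{-1/2}\big(1+\Theta_{d+1}(K_{j+1})\big)Z_j.$$
Apply \eqref{taylor} with $M=Z_j-1$. Where $Z_j\le2$ we use $|Z_j-1|\le1$, and where $Z_j>2$ we use $Z_j\le2|Z_j-1|$. This gives
$$\E|Z_{j+1}-1|^q\le(1+C/n)\,\E|Z_j-1|^q+C\,\E\Delta_j^2+Cn^{-2}.$$
Hence $\E|Z_n-1|^q\le C\,\E|Z_n-1|^2+C/n$. By \eqref{rhoest} with $h=\varpi$, this is at most $C\be_n^2$.
\end{proof}

Let $\mathbb B_n=\Z^d\cap[-\sqrt n,\sqrt n]^d$. For $h\ge0$ put $h^*(x)=\max_{x+\mathbb B_n}h$, and define
$$\cM_n(h)=\sum_xh^*(x),\qquad \cD_n(h)=\sqrt n\sum_x\Big(\frac1{|\mathbb B_n|}\sum_{x+\mathbb B_n}|\na h|^q\Big)^{1/q}.$$
Clearly $|h|_{\ell^1}+n^{d/2}|h|_{\ell^\infty}\le C\cM_n(h)$ and $\sqrt n|\na h|_{\ell^1}\le\cD_n(h)$. Since $q>d$, the embedding of $W^{1,q}$ in $L^\infty$ on the unit cube is compact. We apply the resulting interpolation inequality to the rescaled multilinear extension of $h$ on $x+\mathbb B_n$, and sum over $x$. For every $\eta>0$ this gives, uniformly in $n$,
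\begin{equation}\label{interp}
\cM_n(h)\le\eta\,\cD_n(h)+C_\eta|h|_{\ell^1}.
\end{equation}

\begin{lemma}\label{dual}
For deterministic $h\ge0$ and $a\in\{2,q\}$,
\begin{align}
\|\cD_{2n}(\Pi_nh)\|_q&\le C\cM_n(h),\label{dual1}\\
\E\big|\,|\Pi_nh|_{\ell^1}-|h|_{\ell^1}\big|^a&\le C\be_n^2\big(\cM_n(h)+\cD_n(h)\big)^a.\label{dual2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde h=h^**\varpi$, so that $|\tilde h|_{\ell^1}=\cM_n(h)$. Since $h(y)\le h^*$ on $y+\mathbb B_n$,
\begin{equation}\label{envelope}
h(y)\le Cw_n(y-x)\tilde h(x)\qquad\text{for all }x,y\in\Z^d.
\end{equation}
By \eqref{dlipre} and \eqref{envelope},
$$\|\na\Pi_nh(x')\|_q\le Cn^{-1/2}\tilde h(x+[n\bar y])\qquad\text{for }x'\in x+\mathbb B_{2n}.$$
Averaging the $q$-th power over $x'$ and then summing over $x$, we get \eqref{dual1}.

The quantity in \eqref{dual2} is $\Delta=\sum(\rho_n-1)h$, so the case $a=2$ is \eqref{rhoest}. Since $h\le C\tilde h$,
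$$|\Delta|\le C\sum(\rho_n+1)\tilde h\le C\cM_n(h)+C|\widetilde\Delta|,\qquad \widetilde\Delta=\sum(\rho_n-1)\tilde h.$$
Comparing $|\widetilde\Delta|$ with $\cM_n(h)$, we deduce that $|\Delta|^q\le C\cM_n(h)^{q-2}\Delta^2+C|\widetilde\Delta|^q$. By Lemma \ref{mass}, stationarity and Minkowski's inequality, $\E|\widetilde\Delta|^q\le C\be_n^2\cM_n(h)^q$. The case $a=q$ follows.
\end{proof}

\begin{theorem}\label{dsize}
For all $n\ge1$ and $y\in\Z^d$, $\ \|\sup_x\Pi_n(x,y)\|_q\le Cn^{-d/2}$.
\end{theorem}

\begin{proof}
We may take $y=0$. The function $h_n=K_n\cdots K_1(\cdot,0)$ has the law of $\Pi_n(\cdot,0)$, and $m_n=|h_n|_{\ell^1}$ is a martingale. By (K3), $\|m_1\|_q\le C$. Also $\cD_1(h_1)\le Cm_1$.

Let $n$ run through the powers of $2$. We have $h_{2n}=\Pi'h_n$, where $\Pi'$ is an independent copy of $\Pi_n$. By \eqref{dual1}, and \eqref{interp} with $\eta$ small,
$$\|\cD_{2n}(h_{2n})\|_q\le\tfrac12\|\cD_n(h_n)\|_q+C\|m_n\|_q.$$
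As $\|m_n\|_q$ is nondecreasing, it follows that $\|\cM_n(h_n)+\cD_n(h_n)\|_q\le C\|m_n\|_q$. Then \eqref{taylor} and \eqref{dual2} give
$$\|m_{2n}\|_q^q\le(1+C\be_n^2)\|m_n\|_q^q.$$
By \eqref{beta}, $\|m_n\|_q\le C$. Hence $n^{d/2}\|\sup h_n\|_q\le C\|\cM_n(h_n)\|_q\le C$. The bound extends to all $n$ because $\sup h_n$ is nonincreasing.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We return to the differential operator, in normalized variables. Let $X_0=x,X_1,X_2,\dots$ be the Markov chain with kernels $P_1,P_2,\dots$. Below, $\PP$ averages over both the chain and the coefficients.

\begin{lemma}\label{global}
The limit \eqref{vel} exists and equals $v=p\bar y$. For $n\ge1$, $r>0$ and $x,x',y\in\R^d$,
\begin{align}
&\PP\Big\{\max_{j\le n}|X_j-x-jv|\ge r\Big\}\le Ce^{-cr^2/n},\label{tail}\\
&\Big\|\int|\Gamma(x,0;z,-n)-\Gamma(x',0;z,-n)|\,dz\Big\|_q\le C(1+|x-x'|)\,n^{-1/2},\label{tv}\\
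&\Big\|\sup_x\Gamma(x,0;y,-n)\Big\|_q\le Cn^{-d/2}.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
We generate the chain by drawing $\sigma$ and using the kernels $P_j^\sigma$. Given $\sigma$, the coefficients and the past, $e^{c|X_j-X_{j-1}|^2}$ has bounded expectation. This proves \eqref{tail} for $r\ge C_1n$, with $C_1$ large. The case $r\le\sqrt n$ is trivial.

Let $\sqrt n\le r\le C_1n$. The points $[X_{s_i-1}]$ form a chain with kernels $K_i$. By Lemma \ref{regen}, the vectors $[X_{s_i-1}]-[X_{s_{i-1}-1}]-\tau_iv$ are independent and have the same law. They are centered because $\E\tau_i=1/p$. The sums
$$\Xi_i=\sum_{s_{i-1}\le l<s_i}\big(1+|X_l-X_{l-1}|\big),\qquad i\ge0,\quad s_{-1}=1,$$
satisfy $\E e^{c\Xi_i}\le C$, since the number of terms is geometric. The maximum in \eqref{tail} is at most $C+C\max_{i\le n+1}\Xi_i$ plus the largest of the first $n$ partial sums of the vectors above. Bernstein's maximal inequality bounds the probability by $Ce^{-cr^2/n}+Cne^{-cr}\le Ce^{-c'r^2/n}$. This proves \eqref{tail}. The assertion about \eqref{vel} follows, with \eqref{aron} taking care of the fractional time steps at both ends.

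For the other two bounds we may assume that $n$ is large. Let $m=[pn/2]$. Outside an event of probability $Ce^{-cn}$, at least $m+1$ of $\sigma_1,\dots,\sigma_n$ equal $1$. By \eqref{avg} and Jensen's inequality it suffices to estimate $P_1^\sigma\cdots P_n^\sigma$. This is a Markov kernel with density at most $C$, so the exceptional event is harmless.

Markov kernels contract the total variation. By \eqref{fact}, the quantity corresponding to \eqref{tv} is therefore at most
$$\sum_{z,z'}U(x,z)U(x',z')\,|\Pi_m(z,\cdot)-\Pi_m(z',\cdot)|_{\ell^1}.$$
Here $U$ is independent of $\Pi_m$, and $\sum U(x,z)U(x',z')|z-z'|\le|x-x'|+Cs_0$. So Theorem \ref{dlip} gives \eqref{tv}.

For \eqref{sup} we count from the other end. Let $s'$ be the largest $j\le n$ with $\sigma_j=1$, and let $U'=\mathsf S\widetilde P_{s'+1}\cdots\widetilde P_n$. As in Lemma \ref{regen}, the product $\Pi'$ of the $m$ blocks preceding $s'$ has the law of $\Pi_m$ and is independent of $(U',s')$. Outside the exceptional event, $P_1^\sigma\cdots P_n^\sigma$ is a Markov kernel times $\Pi'U'$. Its supremum over $x$ is thus at most
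$$\sum_z\sup_{z'}\Pi'(z',z)\,U'(z,y).$$
The pointwise bound on the last factor of $U'$ and the moment bounds on the other factors give
$$U'(z,y)\le C(1+n-s')^{d+1}(1+|z-y|)^{-d-1}.$$
Now \eqref{sup} follows from Theorem \ref{dsize}.
\end{proof}

A translate of $(A,b)$ by any vector of $\R^{d+1}$ again satisfies \eqref{cod1}--\eqref{cod3}, and has the same $v$. So Lemma \ref{global} holds with any starting time. To localize, we pass to the coordinate $x+vt$. This replaces $b$ by $b-v$ and preserves \eqref{cod3} and \eqref{aron}. In this \emph{moving frame}, \eqref{tail}--\eqref{sup} hold with $v=0$, and $Q_R(0,0)=B_R\times(-R^2,0)$.

\begin{lemma}\label{local}
For $R\ge8$ there is a random variable $\mathcal Y$, not depending on $q$, with $\|\mathcal Y\|_q\le C$, such that every bounded weak solution in $Q_R$ with right side $F$ satisfies
$$\osc_{Q_2}u\le\mathcal Y\big\{R^{-1}\osc_{Q_R}u+R\|F\|_{L^\infty(Q_R)}\big\}.$$
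\end{lemma}

\begin{proof}
We take the base point $(0,0)$ and work in the moving frame.

\textbf{Step 1: global solutions.} For an integer $T\ge6$ put
$$\Lambda_T(y)=C\int e^{-c|x|^2}\big|\Gamma(x,-5;y,-T)-\Gamma(0,-5;y,-T)\big|\,dx.$$
It depends only on the coefficients in $t>-T$. With suitable $C$ and $c$, \eqref{aron} and \eqref{tv} give, for all bounded $f$,
\begin{equation}\label{Lam}
\osc_{Q_2}P_{t,-T}f\le\int\Lambda_T|f|,\qquad \Big\|\int\Lambda_T\Big\|_q\le CT^{-1/2}.
\end{equation}
The potential $\int_{-R^2}^tP_{t,s}(F1_{Q_R})(\cdot,s)\,ds$ is bounded by $R^2\|F\|_{L^\infty}$. Its oscillation on $Q_2$ is at most $\|F\|_{L^\infty}(C+\sum_{6\le T\le R^2}\int\Lambda_T)$, and the last factor has $L^q$ norm at most $CR$. After subtracting this potential and a constant, and normalizing, we may assume that $F=0$ and $|u|\le1$.

\textbf{Step 2: a comparison.} Let $\varrho<R$, and let $\tilde u$ be a solution in $B_R\times(s,0)$ with $|\tilde u|\le1$ and initial trace $\tilde u(\cdot,s)$. The lower bound in \eqref{aron} gives $P_{t,s}1_{B_\varrho^c}\ge1/C_2$ on $\pa B_\varrho$ for $0<t-s\le16$. By the maximum principle, for such $t$,
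\begin{equation}\label{compare}
|\tilde u(\cdot,t)|\le P_{t,s}\big(|\tilde u(\cdot,s)|1_{B_\varrho}+C_21_{B_\varrho^c}\big)\qquad\text{in }B_\varrho.
\end{equation}
Suppose that $\tilde u(\cdot,-T)=0$ in $B_\varrho$, and let $0<T'<T$ be integers. Apply \eqref{compare} on successive unit intervals. For $y\in B_\varrho$, this bounds $|\tilde u(y,-T')|$ by $C_2$ times an exit probability. It is the probability, with the coefficients fixed, that the chain started at $y$ with kernels $P_{T'+1},\dots,P_T$ visits $B_\varrho^c$.

\textbf{Step 3: decomposition of $u$.} Let $2^{m+1}\le R<2^{m+2}$. For $0\le j\le m-2$ put $T_j=4^{m-j}$ and $R_j=2^{m-j/2}$. Starting from $u_0=u$, define
$$f_j=u_j(\cdot,-T_j)1_{B_{R_j}},\qquad u_{j+1}=u_j-P_{t,-T_j}f_j\quad\text{in }B_R\times(-T_j,0).$$
Then $|u_j|\le2^j$, and $u_{j+1}$ vanishes in $B_{R_j}$ at time $-T_j$.

For $j\ge1$, let $\pi_j(y)$ be the probability that the chain started at $y$ with kernels $P_{T_j+1},\dots,P_{T_{j-1}}$ reaches distance $R_{j-1}-R_j$ from $y$. Let $\pi_0=1$. The function $\pi_j$ depends only on the coefficients in $t<-T_j$. Step 2 and \eqref{tail} give
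\begin{equation}\label{pij}
|f_j|\le C2^j\pi_j,\qquad \E\pi_j(y)^q\le\E\pi_j(y)\le C\exp(-c2^j).
\end{equation}
Since $T_{m-2}=16$ and $R_{m-2}^2\ge\max\{R,16\}$, \eqref{compare} also gives $|u_{m-1}|\le CRe^{-cR}$ in $Q_2$.

In $Q_2$ we have $u=u_{m-1}+\sum_jP_{t,1-T_j}P_{T_j}f_j$. Hence \eqref{Lam} yields
\begin{equation}\label{decomp}
\osc_{Q_2}u\le2\sup_{Q_2}|u_{m-1}|+\sum_{j=0}^{m-2}\int\Lambda_{T_j-1}\,\mathsf G|f_j|\le\frac CR+C\sum_{j=0}^{m-2}2^j\int\Lambda_{T_j-1}\,\mathsf G\pi_j.
\end{equation}
The right side does not depend on $u$. By \eqref{cod3}, $\Lambda_{T_j-1}$ and $\pi_j$ are independent. Condition on the former and use Minkowski's inequality, \eqref{Lam} and \eqref{pij}. The $j$-th term then has $L^q$ norm at most $CR^{-1}4^j\exp(-c2^j/q)$, and these bounds sum to $C/R$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $C_3$ be a large constant. If $R\le C_3\de$, the drift is at most $C/R$ and $r$ is comparable to $R$. In this case \eqref{lip} is Caccioppoli's inequality.

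Let $R>C_3\de$. In normalized variables, Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\Big(\fint_{Q_1}|\na u|^2\Big)^{1/2}\le C\big\{\osc_{Q_2}u+\|F\|_{L^\infty(Q_2)}\big\}.
\end{equation}
Cover the original cylinder $Q_r$ by at most $C(r/\de)^{d+2}$ normalized unit cylinders with base points in $\overline{Q_r}$. At each base point, the normalized cylinder of radius $cR/\de\ge8$ lies in the original $Q_R$. Apply Lemma \ref{local} and \eqref{cacc} at each of these points. We obtain \eqref{lip}, with $\mathcal X^2$ equal to a constant times the average of the variables $(1+\mathcal Y)^2$. Minkowski's inequality gives $\|\mathcal X\|_q\le C$.

Now assume the additional hypotheses, and use normalized variables in the fixed frame. If $\ka\le\va$, the leading coefficient is H\"older continuous in $x$, uniformly in $t$, $\va$ and $\ka$. If $\va\le\ka$, it has the form $B(t,x/\va')$, where $B$ is uniformly H\"older continuous and is periodic in its second variable.

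In both cases, solutions of $\pa_tu-\operatorname{div}(A\na u)=f$ in a standard cylinder of radius $\varrho\le1$ satisfy
$$|\na u|\le C\Big\{\Big(\fint|\na u|^2\Big)^{1/2}+\varrho\|f\|_{L^\infty}\Big\}$$
in the cylinder of half the radius. In the first case this is the Schauder estimate for coefficients measurable in time \cite{DZ}. In the second it is \cite[Corollary 4.2]{GN}.

For fixed $\va$ and $\ka$, $\na u$ is locally bounded by the classical theory. We may therefore take $f=F+b\cdot\na u$, and absorb the drift term by the usual iteration on small cylinders. Together with Caccioppoli's inequality this gives
$$\|\na u\|_{L^\infty(Q_{\varrho/2})}\le C\big\{\varrho^{-1}\osc_{Q_\varrho}u+\varrho\|F\|_{L^\infty(Q_\varrho)}\big\}\qquad\text{for }\varrho\le2.$$
By covering, this proves \eqref{lip} for all $r\le R/2$ when $R\le C_3\de$. When $R>C_3\de$ and $r\le\de$, we use it with $\varrho=2$ in place of \eqref{cacc}.
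\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We use normalized variables and put $T=t-s$. For bounded $T$, both estimates follow from \eqref{aron}, the bound $|v|\le C$ and Caccioppoli's inequality. So let $T$ be large.

\textbf{Step 1: proof of \eqref{gauss}.} Since $\sup_x\Gamma(x,t;y,s)$ is nonincreasing in $t$, \eqref{sup} with the exponent $2q$ gives
\begin{equation}\label{sup2}
\Big\|\sup_x\Gamma(x,t;y,s)\Big\|_{2q}\le CT^{-d/2}.
\end{equation}
By H\"older's inequality it remains to prove \eqref{gauss} for $\E\Gamma$.

Work in the fixed frame, and choose an integer $n$ with $3\le T-2n\le5$. Divide $(s,t)$ into three short intervals of length $(T-2n)/3$, separated by two long intervals of length $n$. On the short intervals we bound the kernel by that of $\mathsf G$. The kernels $\Gamma^1,\Gamma^2$ of the long intervals are independent. For $k\in\Z^d$ let
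$$a_i(k)=\E\int_{[0,1)^d}\int_{k+[0,1)^d}\Gamma^i(x',y')\,dy'dx',\qquad g(k)=e^{-c|k|^2}.$$
By \eqref{cod2},
$$\E\Gamma(x,t;y,s)\le C\,(g*a_1*g*a_2*g)([y]-[x]).$$
By \eqref{sup} and \eqref{tail}, $a_i\le Cn^{-d/2}$ and $\sum_{|k-nv|\ge r}a_i(k)\le Ce^{-cr^2/n}$. If $k=k_1+k_2$, then one of the $|k_i-nv|$ is at least $|k-2nv|/2$. Hence
$$a_1*a_2(k)\le Cn^{-d/2}e^{-c|k-2nv|^2/n}.$$
Convolution with $g$ preserves a bound of this form, and \eqref{gauss} follows.

\textbf{Step 2: proof of \eqref{ggauss}.} Take $(x,t)=(0,0)$ and use the moving frame. Let
$$u=\Gamma(\cdot,\cdot\,;y,s),\qquad R=\sqrt T/2,\qquad u^*=\sup_{x'}u(x',-R^2).$$
Then $0\le u\le u^*$ in $Q_R$. By \eqref{sup2} and \eqref{gauss},
$$\|u^*\|_{2q}\le CT^{-d/2},\qquad \|u(x',t')\|_q\le CT^{-d/2}e^{-c|y|^2/T}\quad\text{for }(x',t')\in Q_R.$$

Decompose $u$ as in Step 3 of the proof of Lemma \ref{local}. Since $u$ is a nonnegative solution in the whole space, induction gives $|u_j|\le2^ju$. We take the geometric mean of this bound and the bounds obtained there for $u/u^*$. The result is
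$$|f_j|\le C2^j\big(u^*\pi_j\,u(\cdot,-T_j)\big)^{1/2}1_{B_R},\qquad \sup_{Q_2}|u_{m-1}|\le\frac CR\Big(u^*\sup_{Q_2}u\Big)^{1/2}.$$
By H\"older's inequality and \eqref{pij},
$$\sup_z\|f_j(z)\|_q\le C2^j\exp(-c2^j)\,T^{-d/2}e^{-c|y|^2/T}.$$
Also $\sup_{Q_2}u\le C\int e^{-c|z|^2}u(z,-5)\,dz$, whose $L^q$ norm is at most $CT^{-d/2}e^{-c|y|^2/T}$ by \eqref{gauss}.

In the present case $f_j$ itself depends only on the coefficients before time $-T_j$, so it is independent of $\Lambda_{T_j-1}$. The first inequality in \eqref{decomp} now gives
$$\Big\|\osc_{Q_2}u\Big\|_q\le CR^{-1}T^{-d/2}e^{-c|y|^2/T}.$$
The original cylinder $Q_\de$ lies in the normalized $Q_1$ and has comparable volume. So \eqref{ggauss} follows from \eqref{cacc}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $\mathcal X_{r,R}$ be the random variable of Theorem \ref{thm1} at the base point $(0,0)$. By Fatou's lemma, almost surely $\liminf_{k\to\infty}\mathcal X_{r,2^k}<\infty$ for every integer $r\ge\de$. On this event, \eqref{lip} shows that a solution with $\osc_{Q_R}u=o(R)$ has $\na u=0$ in every $Q_r$. The equation then gives $\pa_tu=0$.
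\end{proof}

\end{document}
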